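\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EC}{\textit{2EC}}
\newcommand{\ECLP}{\ensuremath{\textit{2EC}^{\mathrm{LP}}}}
\newcommand{\gap}{\ensuremath{\alpha\textit{2EC}}}
\newcommand{\case}[2]{\medskip\noindent\textsc{Case #1.} \emph{#2}\par\nopagebreak}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The 6/5 Bound for the Minimum Cost 2-Edge Connected Spanning Subgraph Problem on Short-Cycle and Cycle Cut Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \EC{} asks for a cheapest 2-edge connected spanning multi-subgraph of a complete graph with non-negative edge costs. Its linear programming relaxation is conjectured to have integrality gap $\frac65$, and Boyd and Legault proved this bound for half-triangle solutions. We prove it for all half-integer solutions whose half-edges can be partitioned into cycles of length three and four. These include the half-square solutions, for which the best previous bound was $\frac97$. We also prove it for all half-integer cycle cut solutions, for which the best previous bound was $\frac43$. The constant $\frac65$ is optimal in both classes. In addition, we improve from $\frac79$ to $\frac{10}{13}$ the uniform vector known to be a convex combination of 2-edge connected spanning subgraphs in every cubic 3-edge connected graph.
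\end{abstract}

\noindent\textbf{Key words.} minimum cost 2-edge connected subgraph problem, integrality gap, half-integer solution, convex combination.

\section{Introduction}

Let $K_n=(V,E)$ be a complete graph with costs $c\in\mathbb R^E_{\ge0}$. In the \emph{2-edge connected subgraph problem} (\EC) one seeks a 2-edge connected spanning multi-subgraph of $K_n$ of least cost. Write $\delta(S)$ for the set of edges with exactly one end in $S$, and $x(F)$ for $\sum_{e\in F}x_e$. The standard relaxation \ECLP{} of this problem is
\[
\begin{aligned}
\text{Minimize}\quad & cx\\
\text{Subject to}\quad & x(\delta(S))\ge2 &&\text{for all }\emptyset\subset S\subset V,\\
& x_e\ge0 &&\text{for all }e\in E.
\end{aligned}
\]
Its \emph{integrality gap} \gap{} is the supremum of $\mathrm{OPT}(\EC)/\mathrm{OPT}(\ECLP)$ over all instances. The best general upper bound is $\frac32-\varepsilon$ for a very small $\varepsilon>0$, due to Karlin, Klein and Oveis Gharan \cite{KKO}. Alexander, Boyd and Elliott-Magwood gave examples showing $\gap\ge\frac65$, and proposed that these are the worst.

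\begin{conjecture}[\cite{ABE}]\label{conj}
$\gap=\frac65$.
\end{conjecture}

Most work on the conjecture concerns special solutions. A feasible solution $x^*$ is \emph{half-integer} if its entries lie in $\{0,\frac12,1\}$, and we then speak of \emph{half-edges} and \emph{1-edges}. A set $S$, or its cut, is \emph{tight} if $x^*(\delta(S))=2$, and $x^*$ is \emph{degree-tight} if all singletons are tight. For degree-tight half-integer solutions, Carr and Ravi \cite{CR} proved a bound of $\frac43$, which was later made algorithmic \cite{BCC}. Boyd and Legault \cite{BL} obtained $\frac65$ for \emph{half-triangle} solutions, in which the half-edges form vertex-disjoint triangles.

For \emph{half-square} solutions, in which the half-edges form vertex-disjoint 4-cycles (\emph{squares}), Haddadan and Newman \cite{HN} proved an upper bound of $\frac97$ and a lower bound of $\frac65$. Half-square solutions, studied for the travelling salesman problem by Boyd and Seb\H{o} \cite{BS}, are the half-integer members of a family to which the whole conjecture can be reduced \cite{BC}.

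We consider two classes. We call a feasible solution a \emph{short-cycle solution} if it can be written as
\[
x^*=\chi^F+\tfrac12\bigl(\chi^{C_1}+\dots+\chi^{C_m}\bigr),
\]
where $\chi$ denotes an incidence vector, $F$ is a multiset of edges, and each $C_i$ is a triangle or a square. The cycles may overlap, and $x^*$ need not be degree-tight. This class contains the half-triangle and the half-square solutions.

A degree-tight half-integer solution is a \emph{cycle cut solution} if every tight set with at least two vertices can be partitioned into two tight sets. Jin, Klein and Williamson \cite{JKW} introduced this class and proved the $\frac43$ conjecture for the travelling salesman problem on it. Here the half-edges may form arbitrarily long cycles.

Our main result is that Conjecture~\ref{conj} holds for both classes: for each such $x^*$ and every $c\ge0$, some solution of \EC{} costs at most $\frac65cx^*$ (Theorems~\ref{thm:short} and~\ref{thm:cyclecut}). The first theorem contains the theorem of Boyd and Legault and closes the gap left by Haddadan and Newman. We also strengthen the lemma on cubic 3-edge connected graphs behind \cite{BL}. There the uniform vector $\frac45$ was written as a convex combination of 2-edge connected spanning subgraphs. Legault \cite{L} lowered this to $\frac79$, and we obtain $\frac{10}{13}$. We do not settle Conjecture~\ref{conj} in general, nor for all half-integer solutions, and we make no claim about running time.

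We phrase convex combinations probabilistically. A vector $y$ \emph{dominates a convex combination} if there is a random 2-edge connected spanning multi-subgraph $H$ in which each edge $e$ has expected multiplicity at most $y_e$. Some outcome of $H$ then costs at most $cy$.

Several ingredients come from earlier work. Gluing along small cuts is from \cite{CR,BL}, and induction with a moving distinguished edge is from \cite{CR,BCC}. The expansion of triangles and the treatment of 2-edge cuts formed by 1-edges follow \cite{BL}. The top-down propagation of patterns through nested tight sets is the approach of \cite{JKW}. What is new is the treatment of squares, which are either rounded away or split into two triangles whose random choices are made to agree, and a single inequality on patterns that can be maintained in cycle cut solutions.

\section{Main Results}

Graphs may have parallel edges, and $G/S$ is obtained by contracting the vertex set $S$. A cut is \emph{proper} if each shore has at least two vertices. We use auxiliary randomness freely, for instance to split an event into parts of prescribed probabilities. The following standard fact is used throughout.

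\begin{lemma}\label{lem:glue}
Let $\delta(S)$ be a cut of a graph $H$ with at most three edges. If $H/S$ and $H/\overline S$ are 2-edge connected, then so is $H$.
\end{lemma}

\begin{proof}
Write $d(X)=|\delta(X)|$ and suppose $d(T)\le1$. Then $T$ crosses $S$, since otherwise $\delta(T)$ is a cut of one of the contractions. The sets $S\cap T$, $S\cup T$, $S\setminus T$ and $T\setminus S$ define cuts of the contractions, so each has $d\ge2$. Both $d(S\cap T)+d(S\cup T)$ and $d(S\setminus T)+d(T\setminus S)$ are at most $d(S)+d(T)\le4$. Hence all four values are $2$ and $d(S)=3$. This contradicts $d(S)\equiv d(S\cap T)+d(S\setminus T)\pmod 2$.
\end{proof}

We begin with cubic graphs, then treat short-cycle solutions, and then cycle cut solutions.

\begin{definition}
Let $G$ be a cubic 3-edge connected graph, and let $v$ be a vertex with incident edges $\rho,a,b$. Then $P(G,v,\rho)$ states that there is a random set $Z$ of \emph{dropped} edges such that $G-Z$ is 2-edge connected and
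\[
\Pr(e\in Z)=\begin{cases}
1/13&\text{if }e=\rho,\\
5/13&\text{if }e\in\{a,b\},\\
3/13&\text{otherwise.}
\end{cases}
\]
\end{definition}

Restoring edges preserves 2-edge connectivity, so any of these probabilities may be lowered. Note that $Z$ contains at most one edge of each 3-edge cut.

\begin{lemma}\label{lem:cubic}
$P(G,v,\rho)$ always holds. Consequently, in every cubic 3-edge connected graph, the vector with all entries $\frac{10}{13}$ is a convex combination of 2-edge connected spanning subgraphs.
\end{lemma}

\begin{proof}
The second statement follows by averaging over the three choices of $\rho$ at $v$. For the first, let $G$ be a smallest counterexample. If $G$ has two vertices, we drop at most one edge, which is possible because the three probabilities sum to less than $1$. If $G=K_4$, we drop the perfect matching containing $\rho$, $a$ or $b$ with probability $\frac3{13}$, $\frac5{13}$ or $\frac5{13}$, respectively. So $G$ has at least six vertices.

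\case{1}{$G$ has a proper 3-edge cut $\delta(S)$.}
Assume $v\notin S$. At most one edge of the cut meets $v$, as $G$ is 3-edge connected. The probabilities required on the cut are therefore at most $\frac5{13},\frac3{13},\frac3{13}$, in some order. Minimality gives all the required probabilities in $G/S$. It also gives them in $G/\overline S$: at the contracted vertex, average the distributions with values $(\frac5{13},\frac5{13},\frac1{13})$ and $(\frac5{13},\frac1{13},\frac5{13})$, and lower where necessary. On either side, the law of $Z\cap\delta(S)$ is determined by the three probabilities. We couple the two sides to agree on the cut and apply Lemma~\ref{lem:glue}.

\case{2}{$G$ has no proper 3-edge cut.}
Then $G$ is simple and triangle-free. Write $\rho=uv$, $a=vx$ and $b=vy$. Delete $a$ and suppress $v$ and $x$. This gives a cubic graph $G'$ with two new edges: $\rho'=uy$, and an edge $g$ replacing $x$. The edge $g$ does not meet $y$. A cut of $G'$ with at most two edges would extend to a proper cut of $G$ with at most three, so $G'$ is 3-edge connected.

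Take $Z'$ from $P(G',y,\rho')$, lowering the probability of $g$ to $\frac2{13}$. Form $Z$ from $Z'\setminus\{\rho',g\}$ as follows.
\begin{itemize}
\item If neither $\rho'$ nor $g$ is in $Z'$, add $a$.
\item If $\rho'\in Z'$, add $\rho$.
\item If $g\in Z'$, add one of the two edges at $x$ other than $a$, chosen by a fair coin.
\end{itemize}
The graph $G-Z$ is a subdivision of $G'-Z'$, possibly with one ear added, so it is 2-edge connected. The edge $a$ is dropped with probability at least $\frac{10}{13}$, and $\rho$ with probability $\frac1{13}$. The two other edges at $x$ have probability $\frac1{13}$ each, and the two edges at $y$ other than $b$ have $\frac5{13}$ each. All remaining edges except $b$ have $\frac3{13}$. Averaging this with the construction in which $a$ and $b$ are exchanged gives $P(G,v,\rho)$.

Both cases contradict the choice of $G$.
\end{proof}

We next describe a cubic graph that encodes triangles and squares. A \emph{skeleton} is a cubic 2-edge connected graph $K$ whose edges are of two kinds, \emph{paths} and \emph{links}, such that
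\begin{itemize}
\item each node meets at most one link, and
\item each link lies in a 2-edge cut.
\end{itemize}
Replace each node by a triangle with one \emph{corner} for each incident edge. Corners at paths are \emph{real}, and corners at links are \emph{fictitious}. Suppose a link joins the corners $s,s'$ of triangles $sac$ and $s'bd$. We delete $s$ and $s'$ and add the \emph{rails} $ab$ and $cd$, labelled $0$ and $1$. (The matching of $\{a,c\}$ with $\{b,d\}$ is part of the data.) The rails and the \emph{sides} $ac,bd$ form a square.

Call the resulting graph $G(K)$, and call its edges other than the paths half-edges. We still draw the fictitious corners, regarding $sa$ and $s'b$ as two names for the rail $ab$.

\begin{definition}
For a skeleton $K$ and a path $p$ of $K$, $Q(K,p)$ states that $G(K)$ has a random 2-edge connected spanning multi-subgraph in which
\begin{itemize}
\item each half-edge has expected multiplicity at most $\frac35$;
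\item $p$ is taken once with probability $\frac45$, and is omitted otherwise;
\item every other path is taken once or twice, and twice with probability at most $\frac15$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:skeleton}
$Q(K,p)$ holds for every skeleton $K$ and every path $p$ of $K$.
\end{lemma}

\begin{proof}
Let $K$ be a smallest counterexample.

\case{1}{Two paths $f,f'$ form a cut of $K$.}
Delete $f$ and $f'$, and close each shore with a new path $e_i$. This gives smaller skeletons $K_1,K_2$. Indeed, a link of $K_i$ that formed a cut with an edge outside its shore now forms one with $e_i$.

Suppose $p$ lies in the first shore. Use $Q(K_1,p)$ and $Q(K_2,e_2)$, adding copies of $e_1$ so that it is doubled with probability exactly $\frac15$. Couple the two so that $e_1$ is doubled exactly when $e_2$ is omitted. In that event take $f$ and $f'$ twice each, and otherwise once each.

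If instead $p=f$, say, use $Q(K_1,e_1)$ and $Q(K_2,e_2)$, coupled so that $e_1$ and $e_2$ are omitted together. In that event omit $p$ and double $f'$, and otherwise take both once. Either way we obtain $Q(K,p)$.

\case{2}{No two paths form a cut of $K$.}
We use the usual decomposition of a cubic graph along its 2-edge cuts, in recursive form. A \emph{string} is a sequence
\[
f_0,B_1,f_1,\dots,B_k,f_k\qquad(k\ge0)
\]
of edges $f_i$ of $K$ and \emph{beads} $B_i$. A bead comes from a cubic 3-edge connected graph $M$ with a \emph{root edge}. The root edge is deleted, its two ends receive $f_{i-1}$ and $f_i$, and every other edge of $M$ is replaced by a string. The graph $K$ itself is a closed string with $k\ge1$ and $f_0=f_k=p$.

Two edges of $K$ form a cut exactly when they are among the $f_i$ of one string. Thus each string has at most one path among its $f_i$, and a string with $k=0$ is a path. Each end of an edge of $M$ is a corner, real or fictitious. The two corners of the root edge are the \emph{root corners}.

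\step{The invariant}
We choose triangle edges one bead at a time, from the closed string inward. The \emph{state} of a corner is the set of chosen triangle edges at it. It is \emph{empty}, \emph{single} or \emph{full}. At a fictitious corner, a single state is named by the label of its rail, called its \emph{row}. The two corners of each link must receive the same state.

Each non-root edge $e$ whose string we go on to process is either \emph{dropped} or \emph{used}, and satisfies the following.
\begin{itemize}
\item[(S1)] $e$ is dropped with probability $\frac15$. A fair coin then makes one of its corners full and the other empty. If $e$ is used, neither corner is empty.
\item[(S2)] At a fictitious corner of $e$, each row occurs with probability $\frac3{10}$. Hence, with probability $\frac15$, $e$ is used and this corner is full.
\item[(S3)] If both corners of $e$ are fictitious, they are never both full. They have equal rows with probability $\frac15$, and different rows with probability $\frac15$. Moreover, when $e$ is used, one rail can be selected from each of the two states so that the two labels are conditionally independent and uniform.
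\end{itemize}

A string, and the root edges of its beads, are dropped or used together with the edge that the string replaces. The closed string is dropped with probability $\frac15$. A path among the $f_i$ is taken once if its string is used and twice if it is dropped, except that $p$ is then omitted. So the paths have the multiplicities required by $Q(K,p)$.

Call a link \emph{outer} if it is $f_0$ or $f_k$, and \emph{inner} otherwise, and use the same words for its corners. An outer link inherits the state of the corner of $e$ at which it ends. An inner link is full if the string is dropped, and otherwise receives an independent uniform row. Every rail is therefore taken with probability $\frac35$: this is $\frac1{10}+\frac15+\frac3{10}$ for outer links and $\frac15+\frac25$ for inner links.

The \emph{input} of a bead says whether its root edge is dropped, and prescribes the states of its fictitious root corners. When the root edge is used, (S2) and (S3) allow us to select one rail from each prescribed state so that the labels are conditionally independent and uniform. We call these labels the \emph{base rows}. A bead is \emph{exceptional} if $M$ has two nodes and both root corners are fictitious, and \emph{regular} otherwise.

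\step{Regular beads}
Consider the following experiment. By Lemma~\ref{lem:cubic}, draw a set $Z$ of dropped edges of $M$, each with probability exactly $\frac15$, such that $M-Z$ is 2-edge connected. Independently, for each non-root edge $e$, toss a fair coin $\omega_e$ pointing to one of its corners. A triangle meets at most one dropped edge, and meets none with probability $\frac25$.
\begin{itemize}
\item[(T1)] Suppose a corner of the triangle lies on a dropped edge $e$. If $e$ is the root edge, or if $\omega_e$ points to this corner, take the two triangle edges at the corner. Otherwise take only the opposite edge.
\item[(T2)] If the triangle meets no dropped edge, take the two edges at one corner, the \emph{centre}. If the triangle has a fictitious corner on a non-root edge $e$, and $\omega_e$ points to it, that corner is the centre. Otherwise the centre is a uniformly random real non-root corner.
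\end{itemize}

Consider a triangle with a fictitious corner on a used edge, and with no real root corner. Given $Z$, its row is decided by one fair coin, which we call the \emph{coin of the triangle}. This is $\omega_e$ if the triangle meets a dropped edge $e$. Otherwise it is the random choice of a real centre, which we draw even if it is not needed. If $M$ has more than two nodes then it is simple, so the two ends of an edge have different coins.

It follows that in a regular bead, given that the root edge is used, the rows at the fictitious root corners are independent, uniform, and independent of $Z$. We may therefore run the experiment conditioned on the prescribed status of the root edge and on the base rows, and otherwise independently of all earlier choices. Its overall law is unchanged. Moreover,
\begin{equation}\label{eq:indep}
\text{given that the root edge is used, $Z$ is independent of the input.}
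\end{equation}
One more rule gives each fictitious root corner $s$ its prescribed state.
\begin{itemize}
\item[(T3)] If $s$ must be empty, take only the side opposite to it. If the root edge is used and $s$ must be full, make $s$ the centre when its triangle meets no dropped edge. When the triangle does meet one, add the missing rail, and call it an \emph{extra} rail.
\end{itemize}

We check the probabilities. First take a triangle with a fictitious root corner $s$. Its side is taken in three situations: $s$ is empty; a real corner is made full by (T1); or the centre is real. For inner $s$ these contribute $0+\frac15+\frac25=\frac35$. For outer $s$, the corner is full with probability $\frac14$ given that the root edge is used. By \eqref{eq:indep} the contributions are then $\frac1{10}+\frac15+\frac25\cdot\frac34=\frac35$.

Now take any other triangle, with corners $i,j,l$. Put $\eta_i=1$ for a root corner and $\eta_i=\frac12$ otherwise, and let $\mu_i$ be the probability that $i$ is the centre. The edge opposite to $i$ is taken with probability
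\begin{equation}\label{eq:edge}
\tfrac15(1-\eta_i+\eta_j+\eta_l)+\tfrac25-\mu_i .
\end{equation}
There are three possibilities for $\mu$:
\begin{itemize}
\item $(0,\frac15,\frac15)$, if the first corner is a root corner;
\item $(\frac15,\frac1{10},\frac1{10})$, if there is no root corner and the first corner is fictitious;
\item $(\frac2{15},\frac2{15},\frac2{15})$ otherwise.
\end{itemize}
In each of them, \eqref{eq:edge} is at most $\frac35$.

Next we verify the invariant. Rule (T1) gives (S1), extra rails being disregarded. The states at fictitious non-root corners are not affected by (T3), since a triangle has at most one fictitious corner. At such a corner $i$, the state is the single edge $ij$ with probability $\frac15(\eta_j+1-\eta_l)+\mu_j$. This equals $\frac3{10}$ in all cases, which proves (S2).

For (S3), let $e$ have two fictitious corners. Only the corner to which $\omega_e$ points can be full, so both states are single with probability $\frac25$.

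If $M$ has more than two nodes, one of the two triangles of $e$ has no root corner. Given that $e$ is used, the coin of that triangle is independent of $Z$, of $\omega_e$, and of the state at the other end of $e$. This makes equal and different rows equally likely. Select a rail at that triangle according to its coin. At the other end select a uniformly random rail of the state, whose label is uniform by (S2). This proves (S3).

If $M$ has two nodes, rename the rows at both ends so that $0$ leads to the root corner; this does not affect (S3). Dropping the root edge gives the states $(0,0)$, with probability $\frac15$. Dropping the third edge gives $(0,1)$ or $(1,0)$, with probability $\frac1{10}$ each. Dropping nothing gives $(\text{full},1)$ or $(1,\text{full})$, with probability $\frac15$ each. Selecting from a full state by a fair coin yields (S3).

\step{Exceptional beads}
Here the two non-root edges have only real corners. Their strings begin and end with paths, so each is a single path and no further processing is needed. The bead consists of paths $ab,cd$ and sides $ac,bd$. Take both paths and the prescribed rails, and choose the sides as follows.
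\begin{enumerate}
\item If the root edge is dropped, take a side exactly when the root corner in its triangle is empty.
\item If the root edge is used and one root corner is full, take the side at the other end.
\item If both states are single and the two rails meet the same path, take both sides.
\item If both states are single and the two rails meet different paths, take one side. One real corner is then left without a half-edge, and we double its path. The side is chosen by a fair coin, except that when exactly one root corner is outer, the side at that end is chosen with probability $\frac23$.
\end{enumerate}
By (S1)--(S3), the four rules contribute as follows to the probability of a given side.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|cccc|c}
\text{its end}&\text{other end}&1&2&3&4&\text{total}\\ \hline
\text{inner}&\text{inner}&0&0&\frac25&\frac15&\frac35\\
\text{outer}&\text{outer}&\frac1{10}&\frac15&\frac15&\frac1{10}&\frac35\\
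\text{outer}&\text{inner}&\frac1{10}&0&\frac3{10}&\frac15&\frac35\\
\text{inner}&\text{outer}&0&\frac15&\frac3{10}&\frac1{10}&\frac35
\end{array}
\]
Rule 4 applies with probability at most $\frac25$, and each path is doubled in half of this event. This is clear when the coin is fair. In the mixed case it holds because the two ways of meeting different paths are equally likely and, for a given side, they double different paths. So each path is doubled with probability at most $\frac15$.

\step{Connectivity}
For a bead $B$, let $H_B$ consist of everything chosen in its triangles and strings, together with its root edge if this is used. Keep the non-empty fictitious root corners as vertices, and eliminate all other fictitious corners. We show, starting with the innermost beads, that $H_B$ is 2-edge connected and contains all real corners of $B$.

For an exceptional bead, rules 1--3 give a cycle through all four real corners, with at most one ear attached. Rule 4 gives a cycle with a doubled path attached.

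For a regular bead, set the extra rails aside. The used edges of $M$ and the chosen triangle edges form a subdivision of $M-Z$. We insert the strings one at a time. At first we treat their links as paths, keeping the fictitious corners.

For a used string, the edge $e$ is replaced by the graphs $H_{B_i}$ without their root edges, joined in series by the $f_i$. This preserves 2-edge connectivity by Lemma~\ref{lem:glue}. For a dropped string, the 2-edge connected graphs $H_{B_i}$ are joined by doubled edges and hang from the full corner of $e$. At the other end, a doubled path attaches the empty corner if that corner is real. If it is fictitious, the link there is left out, together with its two empty corners.

We now eliminate the remaining links of this string, one at a time. For a link with a single state, this only suppresses two vertices of degree two. Replacing a full link by its two rails creates a cut with at most three edges, as follows.
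\begin{itemize}
\item In a dropped string, the doubled link was a cut by itself, so the two rails form a cut.
\item In a used string, (S3) shows that no other link is full. The two rails form a cut together with the single edge that represents any other $f_j$.
\end{itemize}
Contracting either shore of this cut gives a contraction of the previous graph. So Lemma~\ref{lem:glue} preserves 2-edge connectivity. After all strings have been inserted, we restore the extra rails, which proves the claim for $B$.

The same argument applies to the closed string. When it is used, its beads form a ring. When it is dropped, they form a chain joined by doubled links, and $p$ is omitted. We obtain $Q(K,p)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:short}
For every short-cycle solution $x^*$, the vector $\frac65x^*$ dominates a convex combination.
\end{theorem}

\begin{proof}
Regard the members of $F$ and the edges of the $C_i$ as distinct, possibly parallel, edges.

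\step{Separating the cycles}
A vertex $v$ has $d=x^*(\delta(v))\ge2$ \emph{ports}, namely the ends at $v$ of members of $F$ and the cycles through $v$. Replace $v$ by one vertex for each port, together with a ring of $d$ new triangles of half-edges. In the ring, consecutive triangles are joined by a 1-edge, which uses two corners of each triangle. The third corner is joined by a 1-edge to its own port vertex. Do this for every $v$.

The new vector is degree-tight, and we claim that it is feasible. A cut that separates two ring corners belonging to the same $v$ has value at least $2$. Given any other cut, move the third corners, and then the port vertices, to the shore of their ring, one at a time. No move increases the value. We arrive either at a cut of $x^*$ or, along the way, at a singleton shore. So the value was at least $2$.

Contracting the gadgets preserves 2-edge connectivity. We may thus assume that $x^*$ is degree-tight and that its half-edges form vertex-disjoint triangles and squares, joined by paths of 1-edges. We use induction on the number of squares. The statement is trivial if there are no half-edges.

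\step{Rounding squares}
Call a pair of opposite edges of a square \emph{blocked} if some tight cut meets the square in exactly this pair. Lower such a pair to $0$ and raise the other two edges of the square to $1$. A cut loses value only if it meets the square in exactly the lowered pair, and it then loses $1$. All cut values are integers, so the result is feasible unless the pair is blocked.

If neither pair of some square is blocked, then $x^*$ is the average of two solutions of the same form with fewer squares, and induction applies. So assume that every square has a blocked pair.

\step{Choosing the rails}
We claim that one blocked pair of each square can be named its rails so that the rails of every square form a tight cut, either with a 1-edge or with the rails of another square.

Suppose first that both pairs of a square $C$ are blocked, by $\delta(S)$ and $\delta(T)$. The vertices of $C$ lie in four different quadrants of $S$ and $T$, so these cuts cross. For crossing minimum cuts, adjacent quadrants are joined by half of the cut value, here exactly $1$. Thus each pair of adjacent quadrants is joined by one edge of $C$ and one further half-edge.

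The two further edges in $\delta(S)$ lie on one cycle $C'$. One of them is inside $T$ and the other is outside, so $C'$ crosses $\delta(T)$ and contains all four further edges. Hence $C'$ is a square whose two pairs are blocked by the same two cuts. Varying $S$ with $T$ fixed, and vice versa, shows that $C'$ depends only on $C$. Squares with two blocked pairs therefore come in couples. For each couple we take both sets of rails from the same cut.

Now let $C$ have only one blocked pair, which we take as its rails. The rest of a blocking cut has value $1$, so it is a 1-edge or two edges of another cycle. If these two edges are adjacent, moving their common vertex across the cut replaces them by a 1-edge. Otherwise they form a blocked pair of another square. By the preceding argument this is the only blocked pair of that square, so it consists of the rails. This proves the claim.

\step{Passing to the skeleton}
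Form a cubic graph $K$ as follows. Its nodes are the triangles and the sides of the squares. It has a path for each maximal path of 1-edges, and a link joining the two sides of each square. Each cut of $K$ corresponds to a cut of $x^*$ whose value equals its size, so $K$ is 2-edge connected. By the claim, every link lies in a 2-edge cut. Thus $K$ is a skeleton, and the support graph of $x^*$ is $G(K)$ with its paths subdivided.

Apply Lemma~\ref{lem:skeleton} with any path $p$, and double $p$ whenever it is omitted. Give each 1-edge the multiplicity of its path. Half-edges then have expected multiplicity at most $\frac35$, and 1-edges at most $\frac65$.
\end{proof}

We turn to cycle cut solutions. Given one, let $G$ be the 4-regular 4-edge connected graph with $2x^*_e$ copies of each edge $e$. For each tight set $S$ with $|S|\ge2$, fix a partition into two tight sets. The two parts are joined by two edges, and each part meets two edges of $\delta(S)$. This divides $\delta(S)$ into two pairs, the \emph{own pairing} of $S$. For a singleton, the own pairing may be chosen freely.

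A \emph{pattern} is a subset of $\delta(S)$ with at least two edges. It is \emph{bad} if it equals one of the two own pairs.

\begin{definition}
For a tight set $S$, $R(S)$ states the following. Let $\Pi$ be any random pattern that contains each edge of $\delta(S)$ with probability $\frac35$ and is bad with probability at most $\frac15$. Then there is a random spanning subgraph $H$ of $G[S]$, jointly distributed with $\Pi$ and containing each edge of $G[S]$ with probability $\frac35$, such that:
\begin{itemize}
\item[(i)] if $|\Pi|\le3$, joining the edges of $\Pi$ to one new vertex makes $H$ 2-edge connected;
\item[(ii)] if $|\Pi|=4$, then for each pairing of $\delta(S)$ other than the own pairing, joining the two pairs to two new vertices, one for each pair, makes $H$ 2-edge connected.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:chain}
$R(S)$ holds for every tight set $S$ of a cycle cut solution.
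\end{lemma}

\begin{proof}
We use induction on $|S|$, singletons being trivial. We view $S$ as a chain of tight sets $B_1,\dots,B_k$ with $\delta(B_i)=E_{i-1}\cup E_i$, where each $E_i$ is a pair of edges and $\{E_0,E_k\}$ is the own pairing of $S$. Start with the two parts of $S$. As long as some non-singleton $B_i$ has own pairing $\{E_{i-1},E_i\}$, replace it by its two parts.

At the end $k\ge2$, and each own pair of each $B_i$ has one edge in $E_{i-1}$ and one in $E_i$. For singletons we choose the own pairing so that this holds. Working from left to right, label the edges of each $E_i$ by $0$ and $1$ so that every own pair of every $B_i$ has two different labels.

Put $\Pi_0=\Pi\cap E_0$ and $\Pi_k=\Pi\cap E_k$. We shall choose $\Pi_i\subseteq E_i$ for $0<i<k$, and give $B_i$ the pattern $\Pi_{i-1}\cup\Pi_i$. This pattern is bad exactly when $\Pi_{i-1}$ and $\Pi_i$ are single edges with different labels. To \emph{double} will mean to put $\Pi_i=E_i$ for all $0<i<k$. We always double when $\Pi$ is bad.

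Let $\beta\le\frac15$ be the probability that $\Pi$ is bad, let $q_j=\Pr(|\Pi|=j)$, and let $N$ be the event $|\Pi_0|=|\Pi_k|=1$. Since $|\Pi|$ has mean $\frac{12}5$,
\begin{equation}\label{eq:q}
q_3+2q_4=\tfrac25,\qquad \Pr(N)=\tfrac35+q_4-\beta .
\end{equation}
Since all edges have the same probability,
\begin{equation}\label{eq:balance}
\Pr(\Pi_0=\{0\})=\Pr(\Pi_0=\{1\}),\qquad \Pr(\Pi_k=\{0\})=\Pr(\Pi_k=\{1\}).
\end{equation}

\case{1}{$k=2$.}
Let $d=\Pr(\Pi_0=\Pi_2=\{0\})-\Pr(\Pi_0=\Pi_2=\{1\})$. Exchanging all labels if necessary, assume $d\ge0$. A pattern of size three has a lone edge at one end. Adding the two equations in \eqref{eq:balance} shows that the probability of a lone edge labelled $1$ exceeds that of a lone edge labelled $0$ by $2d$. In particular $2d\le q_3\le\frac25$. For patterns that are not bad, choose $\Pi_1$ as follows.
\begin{itemize}
\item If $|\Pi|=4$, take $\Pi_1=\emptyset$.
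\item If $|\Pi|=3$, copy the label of the lone edge. The exception is a sub-event of probability $d/2$ on which that label is $1$; there take $\{0\}$.
\item On a sub-event of probability $d$ of the event $\Pi_0=\Pi_2=\{0\}$, take $\{0\}$.
\item On a further part of $N$, of probability $\frac25-d$, take one uniformly random edge.
\item On the rest of $N$, which has probability $\frac15+q_4-\beta$ by \eqref{eq:q}, double.
\end{itemize}
The second rule leaves an excess of $d$ for label $1$, and the third rule cancels it. We double with probability $\frac15+q_4$ and take no edge with probability $q_4$. So $|\Pi_1|$ has mean $\frac65$, and each edge of $E_1$ has probability $\frac35$. Each of $B_1,B_2$ receives a bad pattern with probability at most $\frac d2+\frac12(\frac25-d)=\frac15$.

\case{2}{$k\ge3$.}
When $\Pi$ is not bad, pick labels $\lambda\in\Pi_0$ and $\lambda'\in\Pi_k$, each uniformly at random, with $\lambda=\lambda'$ if $|\Pi|=4$. By \eqref{eq:balance}, each label is uniform. Hence the law of $(\lambda,\lambda')$ is invariant under exchanging $0$ and $1$. This remains true on the event $|\Pi|\le3$, because it is true on the event $|\Pi|=4$. By \eqref{eq:q},
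\[
\Pr(\lambda\ne\lambda')\le\Pr(N)+\tfrac12q_3=\tfrac45-\beta .
\]

Among the patterns that are not bad and have size at most three, choose an event of probability $\frac15-\beta$. Choose it so that the law of $(\lambda,\lambda')$ on it has the same invariance, and so that as much of it as possible lies in $\{\lambda\ne\lambda'\}$. Double on this event.

There remains an event of probability $\frac45$ on which $\lambda$ and $\lambda'$ are uniform. The part of it on which they differ has probability at most $\frac35$. On the remaining event choose $j\in\{1,\dots,k\}$ uniformly. For $0<i<k$, put $\Pi_i=\{\lambda\}$ if $i<j$ and $\Pi_i=\{\lambda'\}$ if $i\ge j$. Each edge then has probability $\frac15+\frac25=\frac35$. Only $B_j$ can receive a bad pattern, and only if $\lambda\ne\lambda'$. So each $B_i$ receives one with probability at most $\frac3{5k}\le\frac15$.

\medskip
In both cases we may apply $R(B_i)$ to every $B_i$, independently given the patterns. Let $H$ consist of the resulting subgraphs and of $\Pi_1,\dots,\Pi_{k-1}$. It remains to check (i) and (ii).

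Suppose we did not double. Then every $B_i$ receives at most three edges. Contract all the $B_i$. The graph in (i) becomes a cycle, possibly with one edge duplicated. In the graph in (ii), both new vertices are adjacent to $B_1$ and $B_k$, and the $B_i$ form a path unless $k=2$. These graphs are 2-edge connected. We expand the $B_i$ one at a time by Lemma~\ref{lem:glue}.

Suppose we doubled. Then $|\Pi|\le3$, and by symmetry we may assume $|\Pi_k|\le1\le|\Pi_0|$. At most three chosen edges leave each set $T_i=B_i\cup\dots\cup B_k$. We show by downward induction on $i$ that contracting everything outside $T_i$ gives a 2-edge connected graph. For $i=1$ this is (i).

For $i=k$ it is property (i) of $B_k$. For $i<k$, Lemma~\ref{lem:glue} lets us contract $T_{i+1}$ as well. If $B_i$ receives four edges, the resulting graph contains the graph of property (ii) for $B_i$ with the pairing $\{E_{i-1},E_i\}$, as a spanning subgraph. Otherwise $i=1$ and $|\Pi_0|=|\Pi_k|=1$. Contracting $B_1$ then leaves a triangle with one edge duplicated, and Lemma~\ref{lem:glue} applies once more.
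\end{proof}

\begin{theorem}\label{thm:cyclecut}
For every cycle cut solution $x^*$, the vector $\frac65x^*$ dominates a convex combination.
\end{theorem}

\begin{proof}
Fix a vertex $r$ and let $S=V\setminus\{r\}$. Choose $\Pi$ uniformly among the ten subsets of $\delta(r)$ of size two or three. Each edge has probability $\frac35$, and $\Pi$ is bad with probability $\frac15$. By Lemma~\ref{lem:chain}, $H\cup\Pi$ is a 2-edge connected spanning subgraph of $G$ that contains each edge with probability $\frac35$.
\end{proof}

Both theorems are sharp on the $k$-donuts of \cite{BS,HN}. We include the short verification. Arrange $k$ blocks cyclically. Block $i$ has two paths of $\ell\ge2$ 1-edges each, from $a_i$ to $b_i$ and from $c_i$ to $d_i$, and the half-edges $a_ic_i$ and $b_id_i$. Consecutive blocks are joined by the half-edges $b_ia_{i+1}$ and $d_ic_{i+1}$. This $x^*$ is a half-square solution, and it is also a cycle cut solution \cite{JKW}.

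Give cost $1/\ell$ to the 1-edges, cost $1$ to the half-edges within a block, and cost $2$ to those between blocks. Give all other edges their shortest-path costs. Then $cx^*=5k$. This is optimal for \ECLP, by the following dual solution: put weight $\frac12$ on each block, and weight $\frac1{2\ell}$ on each set formed by the first $j$ vertices of a path, counted from either end, for $1\le j\le\ell$.

Consider a solution of \EC, which we may assume lies in the support graph. Charge each edge between blocks equally to its two blocks. Suppose a block has $L\ge1$ edges to its left, $R\ge1$ edges to its right, and $t$ half-edges inside, counted with multiplicity. Each of its paths costs at least $1$, since a path that misses an edge has all its other edges doubled.

At least two edges leave each path, so $L+R+2t\ge4$, and therefore $L+R+t\ge3$. Equality forces $L=R=t=1$. In that case one end of a path has no half-edge, and this path is doubled throughout. Either way the block is charged at least $6$. At most two blocks have $L=0$ or $R=0$, so $\mathrm{OPT}(\EC)\ge6(k-2)$.

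If $c$ is optimized at a solution $x^*$ in one of our classes, Theorem~\ref{thm:short} or Theorem~\ref{thm:cyclecut} gives $\mathrm{OPT}(\EC)\le\frac65cx^*=\frac65\mathrm{OPT}(\ECLP)$. Letting $k\to\infty$ in the example gives the matching lower bound.

\begin{corollary}
Restricted to cost functions optimized at short-cycle solutions, the integrality gap \gap{} is exactly $\frac65$. The same holds for half-square solutions and for cycle cut solutions.
\end{corollary}

\end{document}
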